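\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[New bounds for lines tangent to four triangles]{New bounds on the number of lines\\ tangent to four triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct four triangles in general position in $\R^3$ with at least 88 common tangent lines, and four disjoint ones with at least 72. We also show that four triangles in general position have at most 144 common tangents, and at most 132 if they are disjoint. The previous lower bound was 62, and the previous upper bounds were 162 and 156.
\end{abstract}
\maketitle

\section*{Introduction}

Lines tangent to four objects govern how visibility changes in a three-dimensional scene. The order of growth of their number is known for convex polyhedra~\cite{polyhedra}, and the exact maximum is known for segments~\cite{segments}. For four triangles the maximum is unknown, and the purpose of this paper is to narrow its range from both sides.

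We use the terminology of Br\"onnimann, Devillers, Lazard, and Sottile~\cite{BDLS}. A \emph{tangent} to a triangle is a line meeting its boundary, and its \emph{supporting lines} are the lines spanned by its edges. Four triangles give 81 quadruples of supporting lines. They are in \emph{general position} when every quadruple has exactly two complex transversals and no two quadruples share one. The set $T$ of such configurations is open and dense, and the number of common tangents is locally constant on it. Let $N$ be the maximum of this number on $T$, and let $N_d$ be its maximum for pairwise disjoint triangles in $T$. It is proved in~\cite{BDLS} that
\[
  62\leqslant N_d\leqslant 156\qquad\text{and}\qquad 62\leqslant N\leqslant 162,
\]
and we know of no later improvement. We improve all four inequalities.

\begin{theorem}\label{T:88}
There are four triangles in $T$ with at least $88$ common tangent lines.
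\end{theorem}

The number 88 was announced in the conference version~\cite{cccg} of~\cite{BDLS}, but its authors found an error in that construction and withdrew the claim \cite[\S2]{BDLS}. Our construction is a different one. From~\cite{BDLS} we take the idea of replacing a line by a thin triangle whose third side cuts several conics. There, each triangle must be much thinner than the one before, and it gains half as many tangents. We avoid this loss by placing the plane of one thin triangle through the lines at which another makes its gain. The triangles of Theorem~\ref{T:88} intersect, but the method also applies to disjoint triangles.

\begin{theorem}\label{T:72}
There are four pairwise disjoint triangles in $T$ with at least $72$ common tangent lines.
\end{theorem}

In the other direction we prove the following.

\begin{theorem}\label{T:upper}
We have $N\leqslant144$ and $N_d\leqslant132$.
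\end{theorem}

Theorems~\ref{T:88} and~\ref{T:upper} both come from a smaller problem. As in~\cite{BDLS}, a line \emph{stabs} a triangle if it meets its interior.

\begin{theorem}\label{T:slice}
Given two lines and two triangles in $\R^3$, chosen generically, let $n$ be the number of lines meeting both lines and tangent to both triangles. The algebraic bound $n\leqslant18$ is attained. However, $n\leqslant16$ unless each line stabs each triangle, and $n\leqslant14$ if one of the lines stabs neither triangle.
\end{theorem}

The exact values of $N$ and $N_d$ remain open. We also do not address degenerate configurations, for which~\cite{BDLS} bounds the number of connected components of tangents.

Section~\ref{S:coord} sets up coordinates. Theorems~\ref{T:88}, \ref{T:72}, and~\ref{T:upper} are proved in Sections~\ref{S:88}, \ref{S:72}, and~\ref{S:upper}. The example for Theorem~\ref{T:slice} is in Section~\ref{S:88}, and its inequalities are in Section~\ref{S:upper}. No proof depends on a computer.

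\section{Two lines and two triangles}\label{S:coord}

We work in $\RP^3$. A triangle in a projective plane is the set where three independent linear forms are all $\geqslant0$ or all $\leqslant0$. Triangles that miss a common plane $H$ are ordinary triangles in $\RP^3\setminus H\cong\R^3$.

In coordinates $[X_1,X_2,Y_1,Y_2]$, let $\ell_1$ and $\ell_2$ be the lines parametrized by
\[
  u(x)=[x,1,0,0]\qquad\text{and}\qquad v(y)=[0,0,y,1],
\]
and let $\lambda(x,y)$ be the line joining $u(x)$ to $v(y)$. Consider the planes
\begin{align*}
 \pi_3&\colon X_2=Y_2, &&\text{with coordinates }[X_1,Y_1,X_2],\\
 \pi_4&\colon X_1=-Y_1, &&\text{with coordinates }[X_2,-Y_2,X_1].
\end{align*}
Two generic lines and two generic planes can always be put in this form: take the transversals lying in the planes to be $\lambda(\infty,\infty)$ and $\lambda(0,0)$, and rescale. The line $\lambda(x,y)$ meets $\pi_3$ at $[x,y,1]$ and $\pi_4$ at $[1/x,1/y,1]$. This is the classical description of the quadratic Cremona transformation by skew projection. The line $\ell_1$ meets each plane at its point $[1,0,0]$, and $\ell_2$ meets each at $[0,1,0]$.

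Let triangles $t_3\subset\pi_3$ and $t_4\subset\pi_4$ be given by three forms $a_j=(\alpha_j,\alpha'_j,\alpha''_j)$ and three forms $b_k=(\beta_k,\beta'_k,\beta''_k)$, with nonzero coefficients. We use the same names for the corresponding lines and edges. The lines $\lambda(x,y)$ meeting the lines $a_j$ and $b_k$ correspond to the roots of
\begin{equation}\label{E:r}
  r_{jk}(x)=(\alpha_jx+\alpha''_j)(\beta_k+\beta''_kx)-\alpha'_j\beta'_kx .
\end{equation}
Indeed, eliminating $y$ gives
\begin{align*}
 r_{jk}(x)&=x(\alpha_jx+\alpha''_j)\,b_k(1/x,1/y,1)&&\text{if }a_j(x,y,1)=0,\\
 r_{jk}(x)&=(\beta_k+\beta''_kx)\,a_j(x,y,1)&&\text{if }b_k(1/x,1/y,1)=0.
\end{align*}
The factor in the first identity does not depend on $k$, and that in the second does not depend on $j$. This proves the following criterion.

\begin{lemma}\label{L:sign}
A real root of $r_{jk}$ gives a line meeting the interiors of the edges $a_j$ and $b_k$ if and only if, at that root, the two other entries in row $j$ of the matrix $(r_{jk})$ have positive product, and so do the two other entries in column $k$.\qed
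\end{lemma}

\section{A construction with 88 tangents}\label{S:88}

Every tangent constructed below meets four edges in their interiors, and comes from a simple root or from a change of sign. It therefore survives a small perturbation of the triangles into $T$, after which different quadruples of edges have different transversals. So we may count tangents quadruple by quadruple, without checking general position.

\subsection{Needles}
Let $\varepsilon\to0^+$, and let $L,\gamma,\tau,\delta,h$ be positive functions of $\varepsilon$. Assume that $L$ has a finite positive limit, that $\gamma$ is bounded, and that
\begin{equation}\label{E:scales}
  \tau=o(\gamma^2),\qquad \delta=o(\tau/\gamma),\qquad h=o(\delta^2).
\end{equation}
In a plane with affine coordinates $(\xi,\eta)$, the \emph{needle} with parameters $(L,\gamma,\tau,\delta,h)$ is the triangle with vertices
\[
  (-L,0),\qquad(\delta,h),\qquad(\gamma,\tau).
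\]
Distances between points or lines refer to any fixed smooth metrics.

\begin{lemma}\label{L:needle}
Let $\lambda$ be a transversal to three pairwise skew lines $m_1,m_2,m_3$ which meets the plane of a needle only at the origin. Suppose that the nearby transversals meet this plane along a curve $\eta=\kappa\xi^2+O(\xi^3)$ with $\kappa>0$. Let $m'_i$ be a line that differs from $m_i$ by $o(\delta)$ and passes within $o(h)$ of a point of $\lambda$. Then, for small $\varepsilon$, each edge of the needle meets two transversals to $m'_1,m'_2,m'_3$. These six lines are within $O(\sqrt\tau)$ of $\lambda$.
\end{lemma}

\begin{proof}
The curve depends smoothly on the three lines, and it passes through the origin when they all meet $\lambda$. This can be arranged by moving each $m'_i$ by $o(h)$. Hence the curve for $m'_1,m'_2,m'_3$ is $\eta=g(\xi)$, where
\begin{equation}\label{E:g}
  g(\xi)=o(h)+o(\delta)\,\xi+(\kappa+o(1))\,\xi^2\qquad(\varepsilon,\xi\to0).
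\end{equation}
The edge from $(\delta,h)$ to $(\gamma,\tau)$ has slope asymptotic to $\tau/\gamma$, and each of $\delta,\ \tau/\gamma,\ \sqrt\tau,\ \gamma$ is negligible compared with the next. It follows that $g(\xi)$ minus the height of an edge has signs $+,-,+$ at these values of $\xi$:
\[
\begin{array}{ll}
 -\delta,\ 0,\ \delta &\text{for the edge from $(-L,0)$ to $(\delta,h)$},\\[2pt]
 \delta,\ 2\delta,\ \sqrt\tau &\text{for the edge from $(\delta,h)$ to $(\gamma,\tau)$},\\[2pt]
 -\sqrt{2\tau/\kappa},\ 0,\ \sqrt{2\tau/\kappa}\quad &\text{for the edge from $(-L,0)$ to $(\gamma,\tau)$}.
\end{array}
\]
So the curve crosses each edge twice, at points with $\xi=O(\sqrt\tau)$.
\end{proof}

\subsection{The two fat triangles}
For small $\mu>0$, define $t_3$ and $t_4$ by
\begin{align*}
 a_1&=(9,2,5), & a_2&=(1,8,5), & a_3&=(10,21,2),\\
 b_1&=(9,8,5), & b_2&=(1,2,5), & b_3&=(27-\mu,4,25).
\end{align*}
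Each triple is linearly independent. At $\mu=0$ the matrix $(r_{jk})$ is
\[
\begin{pmatrix}
 45(x+1)^2 & 5(3x+1)^2 & 45(x+1)(5x+3)\\
 5(x-3)^2 & 5(x+1)^2 & 5(x+3)(5x+9)\\
 2(x-1)(25x-9) & 2(25x^2-11x+1) & 2(125x^2+118x+27)
\end{pmatrix}.
\]
Here $r_{32}$ has two roots in $(0,\frac13)$, and $r_{33}$ has two roots in $(-\frac35,0)$. For $\mu>0$, the root $-1$ of $r_{13}$ moves to $-1+\frac2{45}\mu+O(\mu^2)$. The closed intervals $\{r_{jk}\leqslant0\}$ are then pairwise disjoint within each row and within each column. By Lemma~\ref{L:sign}, every root gives a tangent to $t_3$ and $t_4$.

The double roots of $r_{11},r_{22},r_{21},r_{12}$ give, in this order, the lines
\[
 P=\lambda(-1,2),\quad P'=\lambda(-1,-\tfrac12),\quad
 Q=\lambda(3,-1),\quad Q'=\lambda(-\tfrac13,-1).
\]
We call the ten remaining tangents \emph{simple}, and write $Z$ for the one that tends to $P$ as $\mu\to0$. At $\mu=0$, the nine other simple tangents have $x\notin[-1,-\frac57]$, and all ten have $y\notin\{-1,\frac12\}$.

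We take the plane at infinity to be
\[
  H\colon\ 7X_1+5X_2+2Y_1-Y_2=0.
\]
This form restricts to $(7,2,4)$ on $\pi_3$ and to $(5,1,5)$ on $\pi_4$. At $\mu=0$,
\[
 1000\,(7,2,4)=763a_1+33a_2+10a_3,\qquad 90\,(5,1,5)=b_1+9b_2+16b_3 .
\]
The coefficients are positive, so $H$ misses $t_3$ and $t_4$ for small $\mu$. It meets $\ell_1$ at $x=-\frac57$ and $\ell_2$ at $y=\frac12$.

\subsection{The two thin triangles}
Let $\pi_1$ be the plane spanned by $\ell_1$ and $v(-1)$, and let $\pi_2$ be the plane spanned by $\ell_2$ and $u(-1)$. Then
\begin{equation}\label{E:planes}
  P,P'\subset\pi_2\qquad\text{and}\qquad Q,Q'\subset\pi_1 ,
\end{equation}
while $P,P'$ cross $\pi_1$ at $u(-1)$, and $Q,Q'$ cross $\pi_2$ at $v(-1)$.

For $j,k\leqslant2$ the lines $\ell_1,\ell_2,a_j,b_k$ are pairwise skew. Indeed, all coefficients are nonzero, and $a_j$ and $b_k$ meet $\pi_3\cap\pi_4$ at $x=\pm\frac57$ and $x=\pm\frac15$, respectively. The line joining $[x,1,-w,w]\in\pi_1$ to $v(y)$ meets $\pi_3$ at $[x,\,y-w(y+1),\,1]$ and $\pi_4$ at $[y,\,x-w(y+1),\,xy]$. Eliminating $y$, we find that the transversals to $\ell_2,a_j,b_k$ meet $\pi_1$ along the conic
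\[
 r_{jk}(x)=w\,\bigl(\beta'_k(\alpha_jx+\alpha''_j)+\alpha'_j(\beta_k+\beta''_kx)-\alpha'_j\beta'_k(x+1)\bigr).
\]
For both $P$ and $P'$, the coefficient of $w$ at $x=-1$ is $-24$. So these two conics touch $\ell_1$ at $u(-1)$ with nonzero curvature, and \emph{from the same side}.

Exchanging $X$ with $Y$ exchanges $\pi_1$ with $\pi_2$ and swaps the first two coefficients of each $a_j$ and $b_k$. For $Q$ and $Q'$ the left side of the equation becomes $40(y+1)^2$ and $10(y+1)^2$, and the coefficient of $w$ at $y=-1$ is again $-24$ for both. So these two conics touch $\ell_2$ at $v(-1)$ from the same side.

For $i=1,2$, choose affine coordinates $(\xi,\eta)$ on $\pi_i\setminus H$ in which $\ell_i$ is the line $\eta=0$, the point of contact is the origin, and the two conics lie locally in $\eta\geqslant0$. On $\ell_1$, let $\xi>0$ correspond to $-1<x<-\frac57$, and scale $\xi$ so that $Z$ has $\xi=\frac12\mu+O(\mu^2)$. Fix a large constant $L$. At $\mu=0$, the lines $Q,Q'$ and the nine other simple tangents meet $\ell_1$ in $-L<\xi<0$. The lines $P,P'$ and all ten simple tangents meet $\ell_2$ in $0<|\xi|<L$.

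Set $\mu=\varepsilon^4$, and let $t_1\subset\pi_1$ and $t_2\subset\pi_2$ be the needles with parameters
\[
  (L,\varepsilon^4,\varepsilon^9,\varepsilon^6,\varepsilon^{13})
  \qquad\text{and}\qquad
  (L,L,\varepsilon^7,\varepsilon^8,\varepsilon^{17}).
\]
Both satisfy~\eqref{E:scales}, and both miss $H$. The supporting lines of $t_2$ are within $O(\varepsilon^7)$ of $\ell_2$. Those of the two long edges of $t_1$ are within $O(\varepsilon^9)$ of $\ell_1$, and that of its short edge is within $O(\varepsilon^5)$.

\begin{proof}[Proof of Theorem~\ref{T:88}]
Two edges of $t_2$ pass over the point $P\cap\ell_2$. The supporting line of either one differs from $\ell_2$ by $o(\varepsilon^6)$, and it meets $P$ by~\eqref{E:planes}. Lemma~\ref{L:needle} gives six tangents to $t_1$ that meet this line and the lines $a_1$ and $b_1$. They are within $O(\varepsilon^{9/2})$ of $P$, whereas the distance from $P$ to the endpoints of the three edges concerned has order at least $\varepsilon^4$ (note that $r_{13}(-1)=4\mu$). So they meet the edges themselves, and we have 12 common tangents near $P$. The same argument gives 12 near $P'$.

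The long edges of $t_1$ pass over $Q\cap\ell_1$ and $Q'\cap\ell_1$. Their supporting lines differ from $\ell_1$ by $o(\varepsilon^8)$ and meet $Q$ and $Q'$ by~\eqref{E:planes}. Applying Lemma~\ref{L:needle} to $t_2$ gives 12 common tangents near each of $Q$ and $Q'$.

Now take a simple tangent. Two edges of $t_1$ pass over its point on $\ell_1$, and two edges of $t_2$ pass over its point on $\ell_2$. Its root stays simple at $\mu=0$. So for each of the four pairs of these edges, replacing $\ell_1,\ell_2$ by their supporting lines moves it by $O(\varepsilon^5)$. Except in the case of $Z$, the resulting lines stay away from all vertices and are common tangents.

The four lines obtained from $Z$ meet $\pi_1$ at points with $\xi=(\frac12+o(1))\varepsilon^4$. They therefore meet the chosen edges of $t_1$, at heights $0\leqslant\eta\leqslant\varepsilon^9$. They also meet the chosen edges of $t_2$. The forms $a_2,a_3,b_2$ do not vanish at $P$, so it remains to check the sign of $b_1$. Let $m$ be a line close to $\ell_2$. The lines near $P$ that meet $m$ and $a_1$ are parametrized by their points in $\pi_1$, and $b_1$ vanishes on them exactly along the curve $\eta=g(\xi)$ belonging to $m,a_1,b_1$. For our choices of $m$ and $\xi$, formula~\eqref{E:g} shows that $g(\xi)$ is positive of order $\varepsilon^8$. Thus the four lines pass below their curves, as does $Z$ for $m=\ell_2$. Hence $b_1$ has the same sign on them as on $Z$, and they are common tangents.

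In total we have found $4\cdot12+10\cdot4=88$ common tangents.
\end{proof}

Of these tangents, $4\cdot2+10=18$ meet the edge from $(-L,0)$ to $(\gamma,\tau)$ in both needles. This proves the first assertion of Theorem~\ref{T:slice}.

\section{Four disjoint triangles with 72 tangents}\label{S:72}

Here we use three needles of equal size, arranged cyclically. Indices $i$ are taken modulo 3.

\begin{proof}[Proof of Theorem~\ref{T:72}]
Let $C$ be the circle in which the hyperboloid $x^2+y^2-z^2=1$ meets the plane $z=0$. Let $t_4$ be an equilateral triangle circumscribed about $C$, with supporting lines $e_i$ touching $C$ at points $q_i$. Let $\lambda_i$ be the line of the first ruling through $q_i$, and let $\ell_i$ be the line of the second ruling through $-q_{i+1}$.

The first ruling identifies $C$ with the projective line $\ell_i$. Let $S_i\subset\ell_i$ correspond to the arc of $C$ that runs from $q_{i-1}$ through $q_{i+1}$ to $q_i$. This arc omits $-q_{i+1}$, so $S_i$ misses the plane $z=0$. Thus $S_1,S_2,S_3,t_4$ are pairwise disjoint. Rotating the plane $z=0$ slightly about one of its lines that misses $t_4$ gives a plane $H$ missing all four. We take $H$ as the new plane at infinity.

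Let $\pi_i$ be the plane spanned by $\ell_i$ and $\lambda_{i+1}$. Choose affine coordinates on $\pi_i\setminus H$ in which $S_i=[-1,0]\times\{0\}$, with $\lambda_i$ passing through the origin and $\lambda_{i-1}$ through $(-1,0)$. The lines $\ell_1,\ell_2,\ell_3,e_i$ are pairwise skew, and $\lambda_i$ is their only complex transversal. So $\ell_i$ is tangent to the quadric spanned by $\ell_{i-1},\ell_{i+1},e_i$, and does not lie on it. As $\lambda_i\not\subset\pi_i$, this quadric meets $\pi_i$ in a curve $\eta=\kappa\xi^2+O(\xi^3)$ with $\kappa\neq0$. Choose the sign of $\eta$ so that $\kappa>0$, and let $t_i\subset\pi_i$ be the needle with parameters
\[
  (1+\varepsilon^6,\ \varepsilon^6,\ \varepsilon^{13},\ \varepsilon^8,\ \varepsilon^{17}).
\]
These satisfy~\eqref{E:scales}. Since $t_i$ tends to $S_i$, the four triangles are disjoint for small $\varepsilon$.

Choose one of the two long edges of $t_{i-1}$ and one of the two long edges of $t_{i+1}$. Their supporting lines differ from $\ell_{i-1}$ and $\ell_{i+1}$ by $O(\varepsilon^{13})=o(\varepsilon^8)$. The first meets $\lambda_i$, because $\lambda_i\subset\pi_{i-1}$. The second has height $O(\varepsilon^{19})=o(\varepsilon^{17})$ above the point $(-1,0)$ where $\lambda_i$ crosses $\pi_{i+1}$. By Lemma~\ref{L:needle}, six tangents to $t_i$ meet these two lines and $e_i$. They are within $O(\varepsilon^{13/2})$ of $\lambda_i$, whose distance from the endpoints of the three edges has order at least $\varepsilon^6$. So they are common tangents, and we obtain $3\cdot4\cdot6=72$ in all.
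\end{proof}

\section{Upper bound for triangles in $T$}\label{S:upper}

The number of tangents is locally constant on $T$, so we may assume that the triangles are generic. We first prove the inequalities of Theorem~\ref{T:slice} in two lemmas. We use the notation of Section~\ref{S:coord}, now with $j,k\in\{0,1,2\}$.

Let $n_{jk}\leqslant2$ count the lines $\lambda(x,y)$ meeting the edges $a_j$ and $b_k$, so that $n=\sum n_{jk}$. The Cremona transformation takes the line $b_k$ to a smooth conic $C_k\subset\pi_3$ through the three coordinate points. It takes $\partial t_4$ to a closed curve crossing $\partial t_3$ in $n$ points, so $n$ is even.

Call column $k$ \emph{full} if $\sum_jn_{jk}=6$, and \emph{hexagonal} if the whole conic $C_k$ meets $\partial t_3$ in six points. By parity, a column with sum at least 5 is hexagonal. Exchanging the triangles and replacing $x$ by $1/x$ turns every definition and statement about columns into one about rows.

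The coordinate $x\in\RP^1$, which we call \emph{position}, parametrizes the lines of $\pi_3$ through $o=[0,1,0]=\ell_2\cap\pi_3$. It therefore also parametrizes each line $a_j$ and each conic $C_k$. The lines $a_j$ cut $\pi_3$ into four triangles, namely $t_3$ and a triangle $\Delta_j$ across each edge $a_j$.

Suppose that $\ell_2$ does not stab $t_3$, and number the edges so that $o\in\Delta_0$. The arcs $R_j$ of positions of the edges $a_j$ then satisfy $R_0=R_1\cup R_2$ and $R_1\cap R_2=\{x_*\}$, where $x_*$ is the position of the vertex $a_1\cap a_2$. Let $G$ be the complement of $R_0$, which is not empty.

If column $k$ is hexagonal, then $C_k$ meets the lines $a_j$ only on $\partial t_3$. So it consists of three arcs in $t_3$ alternating with three \emph{caps}, one in each $\Delta_j$. The line with position $x_*$ avoids the interiors of $\Delta_1$ and $\Delta_2$. Hence caps 1 and 2 have their positions in $R_1$ and $R_2$, and they separate $x_*$ from $G$. The positions of cap 0 must then include $G$ and exclude $x_*$. Writing $J'_{jk}$ for the arc of $R_j$ between the roots of $r_{jk}$, we obtain two facts about a hexagonal column $k$.
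\begin{enumerate}
\item[(A)] The conic $C_k$ is inside $t_3$ at position $x_*$, and inside $\Delta_0$ at every position in $G$.
\item[(B)] The arcs $J'_{1k}$ and $J'_{2k}$ are disjoint and lie in $J'_{0k}$, which contains $x_*$ and misses $G$.
\end{enumerate}

\begin{lemma}\label{L:16}
If $\ell_2$ does not stab $t_3$, then $n\leqslant16$. If it does not stab $t_4$ either, and the edges of $t_4$ are numbered in the same way, then columns $1$ and $2$ are not both full.
\end{lemma}

\begin{proof}
Let $F_k\subset C_k$ correspond to the closure of the part of the line $b_k$ outside $t_4$. If column $k$ is full, then $F_k$ meets no line $a_j$. Any two of the arcs $F_k$ share an endpoint. So the arcs $F_k$ of all full columns lie in just one of $t_3,\Delta_0,\Delta_1,\Delta_2$, and by (A) their positions cannot cover $\RP^1$.

But the positions of $F_0,F_1,F_2$ do cover $\RP^1$, since a line cannot cross the interiors of all three edges of $t_4$. So $n<18$. If $\ell_2$ does not stab $t_4$, then the positions of $F_1$ and $F_2$ already cover $\RP^1$.
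\end{proof}

\begin{lemma}\label{L:14}
If $\ell_2$ stabs neither $t_3$ nor $t_4$, then $n\leqslant14$.
\end{lemma}

\begin{proof}
Suppose that $n=16$. Rescale the forms, possibly by negative numbers, so that $\alpha'_j=\beta'_k=1$. Then
\[
  r_{jk}=A_jB_k-x,\qquad A_j=\alpha_jx+\alpha''_j,\qquad B_k=\beta_k+\beta''_kx .
\]
The sign of $r_{jk}$ at $\infty$ means that of its leading coefficient.

Let column $k$ be hexagonal. The position of $o$ on $C_k$ is the root of $B_k$. It lies in cap 0, and so outside all three arcs $J'_{jk}$. At this position each $r_{jk}$ equals $\beta_k/\beta''_k$, whose sign we call $s'_k$. Thus $r_{jk}$ has sign $-s'_k$ inside $J'_{jk}$ and sign $s'_k$ outside. By (B), the sign vector of $s'_k(r_{0k},r_{1k},r_{2k})$ away from the roots is one of
\[
  (+,+,+),\quad(-,+,+),\quad(-,-,+),\quad(-,+,-).
\]
At $x=0$ it is the sign vector of $\beta''_k(\alpha''_0,\alpha''_1,\alpha''_2)$, and at $x=\infty$ it is that of $\beta_k(\alpha_0,\alpha_1,\alpha_2)$. No two vectors in the list are opposite, which gives a third fact.
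\begin{enumerate}
\item[(C)] The sign of $\beta_k$ is the same for all hexagonal columns, and so is the sign of $\beta''_k$. In particular $s'_k$ has a common value $s'$.
\end{enumerate}
For hexagonal rows we similarly have arcs $J_{jk}$ and a common sign $s$ of $\alpha_j\alpha''_j$. If row $j$ and column $k$ are both hexagonal, then $n_{jk}=2$, and the arcs $J_{jk}$ and $J'_{jk}$ are equal if $s=s'$ and complementary if $s\neq s'$.

Since $n=16$, either two of the $n_{jk}$ equal 1 or one equals 0, and the rest equal 2. Suppose that two equal 1. They share a row or a column, for otherwise each would lie in a hexagonal row and a hexagonal column. By symmetry, say they share a row. By Lemma~\ref{L:16} for rows, it is not row 0. So row 0 and all columns are hexagonal. By (B), the arcs $J_{01}$ and $J_{02}$ both contain $x_*$ if $s=s'$, and both contain $G$ if $s\neq s'$. But they are disjoint by (B) for row 0, a contradiction.

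So one entry is 0, and by Lemma~\ref{L:16} we may take it to be $n_{22}$. Rows 0, 1 and columns 0, 1 are full. We exclude this in three steps.

\smallskip
\emph{Step 1: we may assume that $s=s'$.}
By (C) for rows, the product $a_0a_1$ has the same sign at all three coordinate points. So they all lie in $\Delta_0\cup\Delta_1$, and the same holds in $\pi_4$. The Cremona transformation is symmetric in the three coordinates. Hence any coordinate point may play the role of $o$, after possibly exchanging the labels 0 and 1 of rows or of columns. Two of the products $\alpha_0\beta_0$, $\alpha'_0\beta'_0$, $\alpha''_0\beta''_0$ have the same sign. We permute the coordinates to make these the first and the last, and then $s=s'$.

We may now write $J_{jk}$ for both kinds of arcs, for all $(j,k)\neq(2,2)$. By (C), the four polynomials $r_{jk}$ with $j,k\leqslant1$ have one and the same sign at $0$ and $\infty$. Thus
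\begin{equation}\label{E:cases}
  \text{either}\quad 0,\infty\notin J_{00}\qquad\text{or}\quad 0,\infty\in J_{11}.
\end{equation}

\emph{Step 2: $J_{12}$ meets $J_{02}$, and $J_{21}$ meets $J_{20}$.}
At a root of $r_{1k}$ we have
\[
  r_{0k}=x(A_0-A_1)/A_1,
\]
and the right side does not depend on $k$. On $\RP^1$ it can change sign only at $0$, at $\infty$, at the root of $A_1$, and at the position of the vertex $a_0\cap a_1$. The root of $A_1$ lies outside $J_{10}$, as we saw above for columns. So does the position of the vertex, which is an endpoint of $R_1$. By~\eqref{E:cases}, none of the four points lies in $J_{10}\setminus J_{11}$. Within this set, a root of $r_{12}$ can be joined to a root of $r_{10}$. At the latter, $r_{00}$ has sign $-s$. So $r_{02}$ has sign $-s$ at the former, which therefore lies in $J_{02}$. The second assertion follows by symmetry.

\smallskip
\emph{Step 3: comparing lengths.}
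In the second case of~\eqref{E:cases}, replace the four arcs $J_{jk}$ with $j,k\leqslant1$ by their complementary arcs, and exchange the labels 0 and 1 of both rows and columns. In either case, all eight arcs now lie in one component of $\R\setminus\{0\}$. By (B) and Step 2,
\begin{align*}
 J_{10}\cap J_{20}&=\emptyset, & J_{12}&\subset J_{10}, & J_{12}\cap J_{02}&\neq\emptyset,\\
 J_{01}\cap J_{02}&=\emptyset, & J_{21}&\subset J_{01}, & J_{21}\cap J_{20}&\neq\emptyset.
\end{align*}
The product of the roots of $r_{jk}$ is $(\alpha''_j/\alpha_j)(\beta_k/\beta''_k)$. So in the coordinate $\log|x|$, the midpoint of $J_{jk}$ has the form $p_j+q_k$. If $d_{jk}$ is half its length, the six relations become
\begin{align*}
 |p_1-p_2|&>d_{10}+d_{20}, & |q_1-q_2|&>d_{01}+d_{02},\\
 d_{10}&\geqslant|q_0-q_2|+d_{12}, & d_{01}&\geqslant|p_0-p_2|+d_{21},\\
 d_{12}+d_{02}&\geqslant|p_0-p_1|, & d_{21}+d_{20}&\geqslant|q_0-q_1|.
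\end{align*}
Their sum is
\[
 |p_1-p_2|+|q_1-q_2|>|p_0-p_1|+|p_0-p_2|+|q_0-q_1|+|q_0-q_2|,
\]
which contradicts the triangle inequality.
\end{proof}

The two lines play symmetric roles, as do the two triangles, so Theorem~\ref{T:slice} is proved. To pass to four triangles we count stabbing lines, as in~\cite[\S3]{BDLS}.

\begin{proof}[Proof of Theorem~\ref{T:upper}]
The \emph{degree} of an edge is the number of other triangles that its supporting line stabs. Fix an edge $e$, and choose two of the other triangles so that its supporting line stabs as few of them as possible. Apply Theorem~\ref{T:slice} to these two triangles, the line of $e$, and each of the three supporting lines of the remaining triangle. We find that $e$ meets at most 42 common tangents if its degree is at most 1, at most 48 if its degree is 2, and at most 54 if its degree is 3. So for each of the four triangles $t$, the number of common tangents is at most
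\begin{equation}\label{E:excess}
  126+6E(t),\qquad\text{where}\quad E(t)=\sum_{e\subset\partial t}\max(\deg e-1,\,0).
\end{equation}

Let $c(t,t')$ be the number of supporting lines of $t$ that stab $t'$. Suppose that $c(t',t)>0$. Then $t$ meets the plane of $t'$ in a segment, whose endpoints lie on two supporting lines of $t$. This segment crosses a supporting line of $t'$, so its endpoints are not both in $t'$. If $t$ and $t'$ are disjoint, then neither is. Hence
\begin{equation}\label{E:stab}
 c(t',t)>0\ \Longrightarrow\ c(t,t')\leqslant
 \begin{cases}2&\text{always},\\ 1&\text{if $t\cap t'=\emptyset$}.\end{cases}
\end{equation}

In particular $c(t,t')+c(t',t)\leqslant4$, so the twelve degrees add up to at most 24. If some $E(t)\leqslant3$, then~\eqref{E:excess} gives the bound 144. Otherwise, the degrees in each triangle are $(3,3,0)$ or add up to at least 7, and so they are $(3,3,0)$ in all four. Five of the nine pairs of edges of $t_1$ and $t_2$ then include an edge of degree 0. By Theorem~\ref{T:slice}, there are at most $5\cdot14+4\cdot18=142$ tangents. Thus $N\leqslant144$.

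Now let the triangles be disjoint. If some $E(t)\leqslant1$, then~\eqref{E:excess} gives the bound 132. So assume that $E(t)\geqslant2$ for all $t$. Suppose that some value of $c$ is zero, say $c(t_1,t_2)=0$. Then two supporting lines of $t_1$ stab both $t_3$ and $t_4$, so $c(t_3,t_1)=c(t_4,t_1)=0$ by~\eqref{E:stab}. The same reasoning applied to $c(t_3,t_1)=0$ gives $c(t_4,t_3)=0$. Then $E(t_4)=0$, a contradiction.

So no value of $c$ is zero, and by~\eqref{E:stab} all values equal 1. Since $E(t)\geqslant2$, the degrees in each triangle are $(3,0,0)$. By Theorem~\ref{T:slice}, there are then at most $8\cdot14+18=130$ tangents. Thus $N_d\leqslant132$.
\end{proof}

\end{document}
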